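\documentclass[aps,prb,notitlepage,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Optimal entanglement of mid-spectrum eigenstates in local Hamiltonians with conserved charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constrained random states predict that, on a fraction $f<1/2$ of a chaotic chain, each conserved charge lowers the entanglement entropy of mid-spectrum eigenstates by $c(f)=-[f+\log(1-f)]/2$. The support for this prediction in Hamiltonian systems has been numerical or heuristic. We prove two statements about exact eigenstates. First, in every homogeneous local Hamiltonian with $k$ commuting local charges, energy included, the mean entropy lies asymptotically at least $k\,c(f)$ below its maximum. No assumption of chaos is needed. Second, for every $k$ and $f<1/2$ we construct nearest-neighbor chains with nondegenerate spectrum whose mid-spectrum eigenstates attain this value to any prescribed accuracy. Their reduced states on a finite fraction of the chain are also microcanonical in trace norm, to the same accuracy. The random-state constant is therefore the exact limit that locality and conservation laws impose on eigenstate entanglement below half system size.
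\end{abstract}
\maketitle

\noindent{\bf Introduction.---}The entanglement entropy (EE) of highly excited eigenstates measures how closely a many-body Hamiltonian can imitate a random matrix. For a random state, the EE of a fraction $f<1/2$ of the system is exponentially close to its maximum~\cite{Page}. Fixing a U(1) charge at its most probable value lowers it by
\be
c(f)=-\tfrac12\left[f+\log(1-f)\right],
\label{eq:c}
\ee
whatever the local Hilbert space~\cite{VR,BD,BDM}. Energy is expected to act as one such charge in a local Hamiltonian~\cite{Huang21,RJK}, and related corrections follow from an ansatz for chaotic eigenstates~\cite{MS}. Langlett and Rodriguez-Nieva~\cite{LRN} computed the shift $2c(f)$ for random states with two charges. They found that it matches chains of up to 16 spins conserving energy and magnetization, and proposed that the $O(1)$ term counts conservation laws.

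Much less is proved about the eigenstates themselves, and numerical studies leave room for further $O(1)$ deviations~\cite{KSVR}. Huang showed that their mean EE falls short of the maximum by at least some positive constant, without finding its optimal value~\cite{Huang22}. Recent thermodynamic upper bounds are optimal up to subleading terms, and so do not fix the constant~\cite{GA}. In the opposite direction, nearly maximal entanglement is known for blocks that form a vanishing fraction of a translation-invariant chain~\cite{KLW}, and for special eigenstates~\cite{scars,CY}. It also occurs in rainbow chains~\cite{VRL,RRS}, whose decaying couplings do not define an extensive energy. We know of no nondegenerate local Hamiltonian with extensive energy for which typical eigenstates have been proved to come within a constant of maximal EE on a finite fraction of the system.

Here we determine how large the EE of mid-spectrum eigenstates can be, through order $O(1)$, for any number $k$ of commuting charges and any $f<1/2$. We show that the random-state value is an upper bound for all homogeneous local Hamiltonians. Our main result is that exact eigenstates of nondegenerate nearest-neighbor chains come arbitrarily close to it. Complete proofs are given in the Supplement.

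\noindent{\bf Overview of the approach.---}Consider $L$ sites of dimension $d$, with normalized trace $\tau=d^{-L}\Tr$. A subsystem $A$ has $L_A$ sites, with $L_A/L\to f\in(0,1/2]$, and its complement is $B$. We study the deficit
\be
\delta S_A=L_A\log d-S_A,\qquad S_A=-\Tr\rho_A\log\rho_A .
\ee
The charges $Q_1=H,Q_2,\dots,Q_k$ commute and have the form $Q_\alpha=\sum_jq_{\alpha,j}$. Each $q_{\alpha,j}$ is Hermitian and traceless, has norm at most $J$, and acts within distance $R$ of site $j$. The numbers $d,J,R$ do not depend on $L$. Let $Q^A_\alpha=d^{-L_B}\Tr_BQ_\alpha$. We call the charges \emph{homogeneous} if
\be
\frac{\tau(Q_\alpha Q_\beta)}{L}\to\mathsf C_{\alpha\beta},\qquad
\frac{\tau(Q^A_\alpha Q^A_\beta)}{L}\to f\,\mathsf C_{\alpha\beta},
\label{eq:hom}
\ee
with $\mathsf C$ positive definite. This holds when $A$ is an interval and the charges are translation invariant in the bulk, with linearly independent densities.

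A \emph{mid-spectrum window} consists of the joint eigenstates with $|Q_\alpha|\le w_\alpha$ for all $\alpha$. The widths obey $w_\alpha=o(\sqrt L)$ and tend to infinity, arbitrarily slowly. Suppose that $k\ge2$ and $Q_k$ is a magnetization, meaning a sum of identical one-site operators whose eigenvalue differences are integers with no common factor. Then we may instead fix $Q_k$ to a single eigenvalue of size $o(\sqrt L)$. An overline denotes the average over the eigenstates in a window.

\noindent{\bf Eigenstates with $k$ commuting charges.---}The first result applies equally to chaotic and integrable systems.

\medskip
\noindent\emph{Theorem 1. For homogeneous charges and any mid-spectrum window,}
\be
\liminf_{L\to\infty}\ \overline{\delta S_A}\ \ge\ k\,c(f).
\label{eq:lower}
\ee

Fixing the total charges reduces the covariance of the subsystem charges from $fL\mathsf C$ to $f(1-f)L\mathsf C$, as in classical ensembles~\cite{LPV}. The Gibbs variational principle converts this reduction into an entropy cost. For the XXZ chain with a three-spin term studied in Ref.~\cite{LRN}, in the sector of zero magnetization, we obtain
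\be
\overline{S_A}\le L_A\log2+f+\log(1-f)+o(1)
\ee
for every nonzero choice of bulk couplings.

\noindent{\bf Chains that attain the bound.---}A degenerate Hamiltonian such as $\sum_jZ_j$ saturates Eq.~(\ref{eq:lower}) for $f<1/2$ if one picks a random eigenbasis. Such a basis is an extra input, with exponentially many parameters. We therefore require a nondegenerate spectrum, so that the local couplings alone determine the eigenstates.

\medskip
\noindent\emph{Theorem 2. Fix $k\ge1$, $f_0<1/2$ and $\epsilon>0$. There is a dimension $d$ such that, for all large $L$, one can find a nearest-neighbor Hamiltonian $H$ with nondegenerate spectrum and one-site charges $Q_2,\dots,Q_k$ with the following property. Let $A$ be any subset of the first $f_0L$ sites, with $L_A/L\to f>0$. Then the charges are homogeneous, and in every mid-spectrum window}
\begin{align}
\limsup_{L\to\infty}\ \overline{\big|\delta S_A-k\,c(f)\big|}&\le\epsilon,
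\label{eq:attain}\\
\limsup_{L\to\infty}\ \overline{\|\rho_A-\rho_A^{\rm mc}\|_1}&\le\epsilon .
\label{eq:eth}
\end{align}
\emph{Here $H$ lies within norm $1/4$ of a one-site charge that commutes with it, and $\rho^{\rm mc}_A$ is the reduction of the maximally mixed state on the eigenstate's joint sector of the $k$ one-site charges.}
\medskip

Equation~(\ref{eq:attain}) averages an absolute deviation, so it constrains most eigenstates individually. Equation~(\ref{eq:eth}) is a weak form of subsystem eigenstate thermalization~\cite{DLL} for extensive subsystems. Together, the theorems give
\be
\inf\ \liminf_{L\to\infty}\ \overline{\delta S_A}=k\,c(f)\qquad(0<f<1/2),
\ee
where the infimum runs over local dimensions and homogeneous local Hamiltonians with $k$ commuting charges. Restricting it to nondegenerate nearest-neighbor chains does not change it. In particular, the order of Huang's lower bound~\cite{Huang22} cannot be improved.

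The construction has three ingredients. The first spreads charge over the chain with free fermions. Their plane-wave eigenstates have uniform density, but their correlations produce an extensive deficit~\cite{VHBR}.

The second ingredient hides these correlations. Each cell in the left part of the chain is acted on by a charge-conserving unitary, controlled by a neutral register in the right part. With the registers traced out, only the particle number of each cell remains visible. We prove that these numbers are distributed almost as in a random state of the same total charge. This step yields the constant $c(f)$.

The third ingredient restores locality, since a cell and its register are far apart. We connect them through rainbow chains of Majorana fermions, which act as second-order perturbative gadgets~\cite{KKR,OT}. The usual gadgets work in a low-energy subspace, whereas ours must work in every eigenstate. We show that it does, up to signs that are harmless to the fermions. The rainbow chains are themselves maximally mixed on the left, so they add nothing to the deficit. The resulting interaction is added as a weak perturbation to a one-site charge. A related use of weakly perturbed one-site Hamiltonians, for thermalization dynamics, appears in Ref.~\cite{HH}.

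\noindent{\bf Discussion.---}Below half system size, the constant proposed in Ref.~\cite{LRN} solves an extremal problem over local Hamiltonians. This gives a precise sense in which a chain that reaches it is maximally entangling. Reaching it does not exclude solvable structure, however: the eigenstates in Theorem 2 are arbitrarily close to explicit states built from free fermions.

Our chains are engineered. Their perturbation is inhomogeneous and spans many energy scales, and the local dimension grows as $\epsilon\to0$ or $f_0\to1/2$. We do not prove that a generic translation-invariant chain attains the bound, and we make no claim about exponentially small fluctuations of the EE. At $f=1/2$, Theorem 1 holds but lacks the additional Page term $1/2$ of the random-state prediction. The optimal constant at that point remains open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
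\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

Section~\ref{sec:bound} proves Theorem 1. Section~\ref{sec:slater} computes the entropy of the free-fermion states used in Theorem 2, and Sec.~\ref{sec:chain} realizes these states as eigenstates of a nearest-neighbor chain. The letter $C$ denotes constants independent of the system size.

\section{Entanglement bound for homogeneous charges}
\label{sec:bound}

\subsection{Variational inequality}

Choose $v_1,\dots,v_k\in\mathbb R^k$ with $v_a^T\mathsf Cv_b=\delta_{ab}$, and define operators on $A$ by
\be
O_a=\sum_\alpha v_{a,\alpha}Q^A_\alpha,\qquad K=\frac{1}{2(1-f)L}\sum_{a=1}^kO_a^2 .
\ee
The Gibbs inequality $S_A\le\Tr\rho_AK+\log\Tr_Ae^{-K}$ gives, for every state $\Psi$,
\be
\delta S_A\ge-\langle\Psi|K|\Psi\rangle-\log\tau(e^{-K}).
\label{eq:gibbs}
\ee

Each $O_a$ is a sum of traceless local terms, and $\tau(O_aO_b)/L\to f\delta_{ab}$. Expand $L^{-p/2}\tau(O_{a_1}\cdots O_{a_p})$ in local terms and group them into clusters of overlapping supports. A cluster with one term has zero trace. Configurations with a cluster of three or more terms contribute $O(L^{-1/2})$. The remaining pairs give Wick's formula. Thus the moments of $K$ converge to those of $f\chi_k^2/[2(1-f)]$, a distribution determined by its moments. Since $K\ge0$,
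\be
\tau(e^{-K})\to(1-f)^{k/2}.
\ee
We show next that the window average of $O_a^2/L$ tends to $f(1-f)$. The average of $K$ then tends to $kf/2$, and Eq.~(\ref{eq:gibbs}) proves Theorem 1.

\subsection{Subsystem charges in a narrow window}

Fix $O=O_a$ and $v=v_a$. Let $\Pi_\Omega$ be the joint spectral projector of the charges for $\Omega\subset\mathbb R^k$. Define the positive measures $\mu_0(\Omega)=\tau(\Pi_\Omega)$ and $\mu_2(\Omega)=\tau(O^2\Pi_\Omega)/L$. We need $\mu_2(\Omega)/\mu_0(\Omega)$ for the box $\Omega=\prod_\alpha[-w_\alpha,w_\alpha]$. The Fourier transforms of these measures are $\hat\mu_0(t)=Z(t,0)$ and $\hat\mu_2(t)=\partial_u^2Z(t,0)/L$, where
\be
Z(t,u)=\tau\big(e^{uO}e^{\ii t\cdot Q}\big).
\ee

Expand both exponentials, and let $\zeta(E)$ collect the products whose local terms have exactly the indices $j\in E$. Then $Z=\sum_E\zeta(E)$ and $|\zeta(E)|\le\eta^{|E|}$, with $\eta=e^{C(|t|+|u|)}-1$. Call two sites adjacent if their distance is at most $2R$. The weight $\zeta$ factorizes over connected components.

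The Koteck\'y--Preiss theorem~\cite{KP} applies if $\sum_{E'}|\zeta(E')|e^{|E'|}\le|E|$ for every connected $E$, where $E'$ runs over the connected sets that meet or neighbor $E$. It then gives $Z\ne0$ and an absolutely convergent cluster expansion with $|\log Z|\le CL$. At most $C^n$ connected sets of size $n$ contain a given site, so the condition holds in a fixed complex neighborhood of $t=u=0$. There $\log Z$ is analytic, and Cauchy's estimates give
\be
\log Z=\tfrac12u^2\tau(O^2)+\ii u\,\tau(O\,t\cdot Q)-\tfrac12\tau\big((t\cdot Q)^2\big)+O\big(L(|t|+|u|)^3\big),
\ee
with the corresponding bounds on derivatives of the remainder. Use $\tau(OQ_\beta)=\tau(OQ^A_\beta)$ and put $t=s/\sqrt L$. Then
\be
\hat\mu_0\to e^{-s^T\mathsf Cs/2},\qquad
\hat\mu_2\to\big[f-f^2(v^T\mathsf Cs)^2\big]e^{-s^T\mathsf Cs/2}.
\label{eq:ft}
\ee
Both transforms are bounded by $C(1+|s|^2)e^{-|s|^2/C}$ in a fixed real neighborhood $|t|\le t_1$.

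Let $\varphi$ be a probability density that is bounded below on $[-1,1]^k$ and has Fourier support in $|t|\le t_1$. A product of wide Fej\'er kernels will do. By Fourier inversion and dominated convergence, $L^{k/2}(\mu_i*\varphi)(y)$ is bounded uniformly in $y$. It converges to a constant $m_i$ uniformly for $y\in\Omega$, since $w_\alpha=o(\sqrt L)$. Integrating Eq.~(\ref{eq:ft}) gives $m_0>0$ and $m_2/m_0=f-f^2$.

The uniform bound implies that every unit cube has $\mu_i$-measure at most $CL^{-k/2}$. Because all $w_\alpha\to\infty$, dominated convergence in $y$ now gives
\be
\big|\mu_i(\Omega)-(\mu_i*\varphi)(\Omega)\big|\le\int dy\,\varphi(y)\,\mu_i\big(\Omega\triangle(\Omega-y)\big)=o\big(|\Omega|L^{-k/2}\big).
\ee
Hence $\mu_2(\Omega)/\mu_0(\Omega)\to f(1-f)$.

Finally, suppose that a magnetization $Q_k=\sum_jq_j$ is fixed to $M=o(\sqrt L)$. Its projector is $\int_{-\pi}^{\pi}e^{\ii t_k(Q_k-M)}dt_k/2\pi$, and we smooth only the other coordinates. Small $t_k$ are treated as above. For $t_k$ bounded away from zero, $|\tau(e^{\ii t_kq_j})|\le\vartheta$ for some $\vartheta\in(0,1)$. Expand only $e^{uO}$ and the exponential of the other charges. Every site untouched by $E$ contributes at most $\vartheta$, so
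\be
|Z|\le\vartheta^L\big(1+\eta\,\vartheta^{-2R-1}\big)^L .
\ee
Here $\eta$ depends only on $u,t_1,\dots,t_{k-1}$. The bound is exponentially small when these variables are small enough, which we arrange by widening $\varphi$. Cauchy's estimate gives the same for $\partial_u^2Z$. This completes the proof of Theorem 1.

\section{Entanglement of locally randomized Slater determinants}
\label{sec:slater}

Take $\Lambda$ cells and an even integer $\ell$. Consider 32 fermionic rings, each with $P=\ell\Lambda$ positions, so there are $N=32P$ modes. Each cell contains $\ell$ positions, the same ones on every ring, and hence $\nu=32\ell$ modes. We represent the modes as qubits by a Jordan--Wigner transformation ordered cell by cell.

The orbitals of each ring are the columns of $F_{ij}=P^{-1/2}e^{2\pi\ii ij/P}$, with arbitrary phases on the rows. A Slater determinant $\phi_z$ is labeled by $z\in\{\pm1\}^N$, with $-1$ marking an occupied orbital. We write $\mathbb E_M$ for the uniform average over labels with $M$ particles, and $\mathbb E$ for the uniform average over all labels.

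Let $A$ be a set of at most $\Lambda/2$ cells, forming a fraction that tends to $f>0$. It contains a set $\mathsf A$ of positions and $N_A$ modes. On each of its cells apply the channel
\be
\mathcal T(\rho)=\sum_{n=0}^{\nu}\Tr(\Pi_n\rho)\,\frac{\Pi_n}{\Tr\Pi_n},
\label{eq:twirl}
\ee
where $\Pi_n$ projects on $n$ particles. This channel removes coherences in the occupation basis and applies a uniformly random permutation to the modes of the cell.

The state obtained from $\phi_z$ on $A$ is diagonal. Write its entries as $2^{-N_A}p_z(x)$, with $x\in\{\pm1\}^{N_A}$. Its deficit is $\langle p_z\log p_z\rangle$, where brackets denote the uniform average over $x$. Define $\bar p_M$ in the same way from the maximally mixed state with $M$ particles.

\medskip
\noindent\emph{Proposition. For every $\epsilon>0$ there is an $\ell$, independent of $A$ and $f$, such that whenever $M-N/2=o(\sqrt N)$,}
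\be
\limsup_{\Lambda\to\infty}\mathbb E_M\big|\langle p_z\log p_z\rangle-c(f)\big|\le\epsilon,\qquad
\limsup_{\Lambda\to\infty}\mathbb E_M\langle|p_z-\bar p_M|\rangle\le\epsilon .
\label{eq:prop}
\ee

\subsection{Expansion in correlation functions}

Let $U$ be the direct sum of the 32 orbital matrices. For a set $S$ of modes and a set $T$ of orbitals of the same size $m$, put $B(S,T)=|\det U_{S,T}|^2$. The rows and columns of $B$ sum to one. Wick's theorem and the Cauchy--Binet formula give
\be
\langle\phi_z|\prod_{i\in S}Z_i|\phi_z\rangle=\det\big[U\,\mathrm{diag}(z)\,U^\dagger\big]_{S,S}=\sum_{|T|=m}B(S,T)\,z^T,
\ee
where $z^T=\prod_{j\in T}z_j$. If $z$ has $M$ particles, the same correlator in the maximally mixed state is $\binom Nm^{-1}\sum_{|T|=m}z^T$. Let $\pi$ be the product of independent uniform permutations within the cells. Parseval's identity yields
\be
\langle(p_z-\bar p_M)^2\rangle=\sum_{S\subset A}G_S(z)^2,\qquad
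G_S(z)=\sum_{|T|=|S|}\Big[\mathbb E_\pi B(\pi S,T)-\tbinom N{|S|}^{-1}\Big]z^T .
\label{eq:parseval}
\ee
Define $\Phi(S,S')=\sum_TB(S,T)B(S',T)$. The monomials $z^T$ are orthonormal under $\mathbb E$, so
\be
\Delta_m:=\sum_{\substack{S\subset A\\|S|=m}}\mathbb E\,G_S^2=\Sigma_m-\frac{\binom{N_A}m}{\binom Nm},\qquad
\Sigma_m:=\sum_{\substack{S\subset A\\|S|=m}}\mathbb E_\pi\Phi(S,\pi S).
\ee
Both $B$ and $\Phi$ factorize over rings. Their one-ring factors $B_1$ and $\Phi_1$ vanish on sets of different sizes. For sets of size $m$, Hadamard's determinant inequality gives
\be
B_1\le(m/P)^m,\qquad\Phi_1\le(m/P)^m .
\label{eq:had}
\ee

\subsection{Correlations of fixed order}

We first prove that, for fixed $m$,
\be
\limsup_{\Lambda\to\infty}\Delta_m\le\frac{m^4(16e)^m}{\ell}.
\label{eq:low}
\ee
Choose $S$ uniformly and set $S'=\pi S$. With probability $1-o(1)$ the elements of $S$ lie in different cells. Given these cells, all $2m$ elements of $S$ and $S'$ are independent and uniform within their cells. Denote their positions by $i_a$ and $i'_a$.

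Call the positions generic if there is no relation $i_a-i_b\equiv i'_{a'}-i'_{b'}\pmod P$ with $a\ne b$. Conditioning on every position except $i_a$ shows that each relation has probability at most $1/\ell$. The positions are therefore generic with probability at least $1-m^4/\ell$.

For sets of size $n$ on one ring, expanding the four determinants and summing over orbitals gives
\be
\Phi_1=\frac{1}{n!\,P^n}\sum_{\omega_1,\dots,\omega_4\in S_n}\mathrm{sgn}(\omega_1\omega_2\omega_3\omega_4)\prod_{a=1}^n
\mathbf 1\big[i_{\omega_1a}-i_{\omega_2a}+i'_{\omega_3a}-i'_{\omega_4a}\equiv0\big].
\ee
For generic positions only $\omega_1=\omega_2$ and $\omega_3=\omega_4$ survive, and $\Phi_1=n!/P^n$. Thus $\Phi(S,S')=P^{-m}\prod_cm_c!$ if both sets have $m_c$ elements on ring $c$ for every $c$, and $\Phi=0$ otherwise. Averaging over the independent ring labels gives
\be
\sum_{m_1+\dots+m_{32}=m}\Big(\frac{m!}{32^m\prod_cm_c!}\Big)^2\frac{\prod_cm_c!}{P^m}=\frac{m!}{N^m}=\big(1+o(1)\big)\binom Nm^{-1}.
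\ee
This cancels the term subtracted in $\Delta_m$. In all other cases use $\Phi\le(m/P)^m$. Since $N_A\le16P$, we have $\binom{N_A}m(m/P)^m\le(16e)^m$, and Eq.~(\ref{eq:low}) follows.

\subsection{Correlations of high order}

We now prove, uniformly in $\ell$ and $\Lambda$, that
\be
\Delta_m\le\Sigma_m\le\binom{m+31}{31}e^{-m/20}.
\label{eq:high}
\ee
The quantity $\Sigma_m$ is the squared Hilbert--Schmidt norm of $B$ after its row index is projected onto permutation-invariant functions. Passing to a subgroup can only increase it. We keep the subgroup that permutes the 32 rings by an independent $\pi_i$ at each position $i\in\mathsf A$.

Write $S=(S_c)$ and $S'=\pi S$, so that $\Phi(S,S')=\prod_c\Phi_1(S_c,S'_c)$. Fix $\pi$, the sizes $m_c=|S_c|$, and the sets $I_c=\{i\in S_c:\pi_i(c)=c\}$. Each $I_c$ is also contained in $S'_c$. The remaining summation variables are the indicators of $i\in S_c$ with $\pi_i(c)\ne c$. Each enters exactly two factors, those labeled $c$ and $\pi_i(c)$.

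Finner's inequality~\cite{Finner} states that a sum of products of nonnegative factors, in which every variable enters exactly two factors, is at most the product of their Euclidean norms. The remaining sum is therefore at most $\prod_c\mathsf h(I_c,m_c)$, where
\be
\mathsf h(I,m)^2=\sum_{\substack{I\subset S,S'\subset\mathsf A\\|S|=|S'|=m}}\Phi_1(S,S')^2 .
\ee
A uniform permutation of 32 objects fixes $j$ prescribed objects with probability $(32-j)!/32!\le(e/32)^j$. Averaging over $\pi$ gives
\be
\Sigma_m\le\sum_{m_1+\dots+m_{32}=m}\ \prod_{c=1}^{32}\ \sum_{I\subset\mathsf A}(e/32)^{|I|}\,\mathsf h(I,m_c).
\label{eq:finner}
\ee

It remains to estimate one ring. We have $\mathsf h(\emptyset,0)=1$. For $m\ge1$ and $j=|I|\le m$, define $b(T)=\sum_{I\subset S\subset\mathsf A}B_1(S,T)$ on sets $T$ of size $m$. Since $|\mathsf A|\le P/2$,
\be
\sum_Tb(T)\le\frac{(P/2)^{m-j}}{(m-j)!}.
\ee
Let $y$ be the diagonal matrix with entries $P/(2m)$ on $I$, $1$ on $\mathsf A\setminus I$, and $0$ elsewhere. Let $F_T$ consist of the columns of $F$ in $T$. The matrix $F_T^\dagger yF_T$ is positive semidefinite, and all its diagonal entries equal $\Tr y/P\le(1+j/m)/2$. Cauchy--Binet and Hadamard's inequality give
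\be
\Big(\frac P{2m}\Big)^jb(T)\le\sum_{|S|=m}B_1(S,T)\prod_{i\in S}y_i=\det(F_T^\dagger yF_T)\le2^{-m}e^j .
\ee
Combine these bounds with Eq.~(\ref{eq:had}) and $m^{m-j}/(m-j)!\le e^m$. With $\theta=\sqrt e/2$, we find
\be
\mathsf h(I,m)^2\le\Big(\frac mP\Big)^m\sum_Tb(T)^2
\le4^{-(m-j)}\frac{m^{m-j}}{(m-j)!}\,e^j\Big(\frac mP\Big)^{2j}
\le\theta^{2(m-j)}\Big(\frac{em}P\Big)^{2j}.
\ee
There are at most $(P/2)^j/j!$ sets $I$ of size $j$. Hence
\be
\sum_I(e/32)^{|I|}\mathsf h(I,m)\le\theta^m\exp\Big(\frac{e^2m}{64\theta}\Big)\le e^{-m/20},
\ee
because $\log\theta<-0.193$ and $e^2/(64\theta)<0.141$. Substitution in Eq.~(\ref{eq:finner}) proves Eq.~(\ref{eq:high}).

\subsection{Asymptotic limit at fixed particle number}

We must pass from $\mathbb E$ to $\mathbb E_M$. Starting from $z$, flip each entry independently with probability $(1-\varrho)/2$, where $\varrho=e^{-1/80}$, and call the result $z'$. If $G$ is a homogeneous multilinear polynomial of degree $m$, the conditional mean of $G(z')$ is $\varrho^mG(z)$.

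Let $z$ be uniform at particle number $M$. By symmetry of the flips, the density of $z'$ relative to the uniform distribution is a ratio of two probabilities. The numerator is the probability that flipping $z'$ produces $M$ particles. It is at most $C/\sqrt N$, because the particle number is a sum of $N$ independent Bernoulli variables of variance $(1-\varrho^2)/4$. The denominator is $2^{-N}\binom NM\ge1/(C\sqrt N)$. The density is thus bounded by an absolute constant, and Jensen's inequality gives $\mathbb E_MG^2\le Ce^{m/40}\,\mathbb EG^2$.

Put $\xi_z=\langle(p_z-\bar p_M)^2\rangle^{1/2}$. Equation~(\ref{eq:parseval}) implies
\be
\mathbb E_M\xi_z^2\le C\sum_me^{m/40}\Delta_m .
\ee
Equation~(\ref{eq:high}) supplies a summable majorant for this series. Equation~(\ref{eq:low}) then shows that $\limsup_{\Lambda}\mathbb E_M\xi_z^2$ tends to zero as $\ell\to\infty$, uniformly in $A$. This proves the second part of Eq.~(\ref{eq:prop}).

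For the first part, let $n(x)$ be the particle number in $x$. We have $\bar p_M(x)=2^{N_A}\binom{N-N_A}{M-n(x)}/\binom NM$, which is bounded by an absolute constant. The variable $X=(2n(x)-N_A)/\sqrt{N_A}$ is asymptotically standard normal. Stirling's formula gives, locally uniformly in $X$,
\be
\bar p_M\to(1-f)^{-1/2}\exp\Big[-\frac{fX^2}{2(1-f)}\Big].
\ee
It follows that $\langle\bar p_M\log\bar p_M\rangle\to c(f)$, the known value~\cite{VR,BD}. Finally, integrating $|1+\log p|\le1+p+p^{-1/2}$ gives
\be
|p\log p-p'\log p'|\le|p-p'|(1+p+p')+2|p-p'|^{1/2}.
\ee
The difference between $\langle p_z\log p_z\rangle$ and $\langle\bar p_M\log\bar p_M\rangle$ is therefore at most $C(\xi_z^{1/2}+\xi_z+\xi_z^2)$. The Proposition follows.

\section{Realization on a nearest-neighbor chain}
\label{sec:chain}

We begin with $k=1$ and take $\ell$ from the Proposition. Throughout this section the system size is fixed, and constants in $O(\cdot)$ may depend on it.

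\subsection{Layout}

Take $\Lambda=5L$ cells in a line. Each has $\nu$ charged qubits and $\nu_b$ neutral qubits. The charged qubits carry the rings of Sec.~\ref{sec:slater}. Each ring runs through the line forward and back, with $\ell/2$ positions per cell in each direction. Every ring bond thus lies in one cell or joins adjacent cells. Let $\mathcal N$ be the total particle number.

Place a cut after the first $n=\lceil f_0\Lambda\rceil$ cells. Label these left cells $r=1,\dots,n$, counting away from the cut. All their neutral qubits are \emph{bus} qubits.

To the right of the cut, list the neutral qubits in spatial order and form $n$ consecutive groups of size $\nu_b+2\nu$. Group $r$ consists of $\nu_b$ bus qubits and a $2\nu$-qubit \emph{register} for left cell $r$. The remaining neutral qubits are \emph{idle}. Because $f_0<1/2$, there is enough room if $\nu_b$ exceeds a constant depending on $f_0$ and $\nu$. We also take $\nu_b\ge2\nu$, so that two adjacent groups span at most five cells.

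\subsection{Target Hamiltonian}

The channel in Eq.~(\ref{eq:twirl}) is a composition of two dephasing channels. The first acts in the occupation basis. The second acts in the basis obtained by a discrete Fourier transform within each particle-number sector. Each is a uniform mixture of $2^\nu$ number-conserving sign operators. Hence $\mathcal T$ is a uniform mixture of number-conserving unitaries $u_t$, with $t\in\{0,1\}^{2\nu}$. Define
\be
\mathcal U=\prod_{r=1}^n\Big(\sum_tu_t^{(\text{cell }r)}\otimes|t\rangle\langle t|^{(\text{register }r)}\Big).
\ee

Let $H_0$ be the sum of three kinds of terms: hopping of unit modulus around each ring with flux $\pi/2$, potentials on all modes, and Pauli $X$ fields on all register and idle qubits. Write
\be
\mathcal UH_0\mathcal U^\dagger=V_2+\sum_{r=1}^nh_r .
\ee
Here $h_r$ is the conjugate of the hopping and potentials inside left cell $r$, the hopping to left cell $r+1$, and the fields on register $r$. It acts on left cells $r,r+1$ and their registers. The operator $V_2$ contains the remaining terms. They are all local, including the hopping across the cut, because register 1 is next to the cut.

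We shall realize the Hamiltonians
\be
H^\sigma=V_2+\sum_r\sigma_rh_r=\mathcal UH_0^\sigma\mathcal U^\dagger,\qquad\sigma\in\{\pm1\}^n .
\label{eq:target}
\ee
The operator $H_0^\sigma$ differs from $H_0$ only in the signs of its terms. Its discriminant is a polynomial in the potentials and fields. The polynomial is nonzero, since large generic potentials and fields give distinct eigenvalues. We may therefore choose them arbitrarily small so that every $H^\sigma$ is nondegenerate.

In $H_0^\sigma$ each ring has flux $\pm\pi/2$. At zero potential its one-particle energies $2\cos[(2\pi j\pm\pi/2)/P]$ are distinct, and its orbitals are the columns of $F$ up to row phases. As the potentials tend to zero through admissible values, the eigenvectors of $H^\sigma$ thus approach
\be
\mathcal U\big(|\phi_z\rangle\otimes|\chi\rangle\big),
\label{eq:ideal}
\ee
where $\chi$ runs over the $X$ basis of the register and idle qubits. Each $\chi$ gives uniform weight to the register values $t$. Tracing out the registers therefore applies exactly $\mathcal T$ to each left cell.

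To realize $h_r$, we expand it as
\be
h_r=\sum_{\mu=1}^{m_*}h_{r\mu}\,\mathsf a_{r\mu}\mathsf b_{r\mu},\qquad h_{r\mu}\in\mathbb R,\qquad\mathsf a_{r\mu}^2=\mathsf b_{r\mu}^2=1 .
\label{eq:decomp}
\ee
Here $\mathsf b_{r\mu}$ is a Pauli string on registers $r,r+1$. The operator $\mathsf a_{r\mu}$ is Hermitian, acts on the charged qubits of left cells $r,r+1$, and commutes with $\mathcal N$. Such an expansion exists because each Pauli coefficient of $h_r$ commutes with $\mathcal N$, and each of its spectral projectors is a linear combination of the identity and a reflection. The number $m_*$ can be chosen to depend only on $\nu$. We now fix $\nu_b$, requiring also $2\nu_b>m_*$. This fixes the local dimension independently of $L$.

\subsection{Rainbow bus}

Apply a separate Jordan--Wigner transformation to the bus qubits, in spatial order. Left cell $r$ and right group $r$ then each carry $2\nu_b$ Majorana operators, labeled $\mu=0,\dots,2\nu_b-1$. Denote the pair with labels $(r,\mu)$ by $\gamma_r^\mu,\bar\gamma_r^\mu$, with $\gamma_r^\mu$ on the left for odd $r$ and on the right for even $r$. Set
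\be
H_{\rm bus}=\frac\ii2\sum_\mu\kappa_\mu\sum_{r,r'}\mathsf J_{rr'}\gamma^\mu_r\bar\gamma^\mu_{r'},\qquad
\mathsf J_{11}=1,\quad\mathsf J_{r,r+1}=\mathsf J_{r+1,r}=\lambda^{2r-1},
\ee
with all other entries of $\mathsf J$ zero. Take $\kappa_\mu=3^{-\mu}$ for $\mu\ge1$, and $0<\kappa_0\le3^{-2\nu_b}$. Every term joins adjacent levels on one side or crosses the cut at level 1, so $H_{\rm bus}$ is local.

We claim that, as $\lambda\to0$, the eigenvalues and real normalized eigenvectors of $\mathsf J$ satisfy
\be
e_j=(-1)^{j-1}\lambda^{2j-2}\big(1+O(\lambda)\big),\qquad
\psi_j(r)=O\big(\lambda^{|r-j|}\big),\qquad\psi_j(j)\to1 .
\label{eq:modes}
\ee
Direct multiplication gives $\mathsf J=\mathsf{LDL}^T$. Here $\mathsf D=\mathrm{diag}\big((-1)^{r-1}\lambda^{2r-2}\big)$, and $\mathsf L$ is unit lower bidiagonal with $\mathsf L_{r+1,r}=(-1)^{r-1}\lambda$. Ostrowski's theorem~\cite{HJ} states that this congruence multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $\mathsf{LL}^T$. These are $1+O(\lambda)$, which proves the first claim.

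For $r>j$, the eigenvalue equation and $|\psi_j|\le1$ give $\psi_j(r)=O(\lambda^{2(r-j)-1})=O(\lambda^{r-j})$. Consequently the matrix with $(r,j)$ entry $\lambda^{j-r}\psi_j(r)$ is bounded. It is similar to an orthogonal matrix, so its determinant is $\pm1$ and its inverse is also bounded. The inverse has $(j,r)$ entry $\lambda^{r-j}\psi_j(r)$, which gives the estimate for $r<j$. Normalization and a choice of sign complete Eq.~(\ref{eq:modes}).

Define the normal modes $\Gamma_j^\mu=\sum_r\psi_j(r)\gamma_r^\mu$ and $\bar\Gamma_j^\mu=\sum_r\psi_j(r)\bar\gamma_r^\mu$. Then
\be
H_{\rm bus}=\frac12\sum_{\mu,j}\kappa_\mu e_js_j^\mu,\qquad s_j^\mu=\ii\Gamma_j^\mu\bar\Gamma_j^\mu=\pm1 .
\ee
For small $\lambda$, each $\kappa_\mu|e_j|$ exceeds the sum of all smaller ones. The bus is therefore nondegenerate, with eigenvectors $|s\rangle$ and energies $E_s$.

As $\lambda\to0$, $|s\rangle$ approaches a joint eigenvector of the operators $\ii\gamma_r^\mu\bar\gamma_r^\mu$. Every nontrivial monomial in the left Majoranas anticommutes with one of these and has zero expectation. The left bus qubits are thus maximally mixed in this limit, for every $s$.

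\subsection{Effective Hamiltonian in every bus eigenstate}

Of the two operators $\ii\gamma_r^\mu\gamma_r^0$ and $\ii\bar\gamma_r^\mu\bar\gamma_r^0$, call the left one $O^{\rm L}_{r\mu}$ and the right one $O^{\rm R}_{r\mu}$. Define
\be
V=H_{\rm bus}+gV_1+g^2V_2,\qquad
V_1=\sum_{r=1}^n\sum_{\mu=1}^{m_*}\lambda^{r-1}\sqrt{\frac{\kappa_\mu}2}\,
\big(h_{r\mu}O^{\rm L}_{r\mu}\mathsf a_{r\mu}+O^{\rm R}_{r\mu}\mathsf b_{r\mu}\big).
\ee
Every term of $V$ commutes with $\mathcal N$ and spans at most five consecutive cells. Merging each five cells into one site makes $V$ a nearest-neighbor Hamiltonian on $L$ identical sites.

In normal modes, $V_1=\sum_{\mu,j,j'}Y_{\mu jj'}$, where the Hermitian operator $Y_{\mu jj'}$ flips exactly $s_j^\mu$ and $s_{j'}^0$. There is no first-order energy shift, and different triples lead to different intermediate bus states. The effective Hamiltonian at order $g^2$ in the sector $s$ is therefore
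\be
H_{\rm eff}(s)=V_2+\sum_{\mu,j,j'}\frac{\langle s|Y_{\mu jj'}^2|s\rangle}{\kappa_\mu e_js_j^\mu+\kappa_0e_{j'}s_{j'}^0}.
\label{eq:eff}
\ee
By Eq.~(\ref{eq:modes}), level $r$ contributes $O(\lambda^{r-1+|r-j|+|r-j'|})$ to $Y_{\mu jj'}$. Hence $\|Y_{\mu jj'}\|=O(\lambda^{\max(j,j')-1})$. The denominator has order $\lambda^{2\min(j,j')-2}$, since $\kappa_\mu\ne\kappa_0$. All terms with $j\ne j'$ vanish as $\lambda\to0$.

For $j=j'=r$ only level $r$ survives. In the limit we have $O^{\rm L}_{r\mu}O^{\rm R}_{r\mu}=-s_r^\mu s_r^0$, and so
\be
\lambda^{2-2r}\langle s|Y_{\mu rr}^2|s\rangle\to\frac{\kappa_\mu}2\big(h_{r\mu}^2+1-2s_r^\mu s_r^0\,h_{r\mu}\mathsf a_{r\mu}\mathsf b_{r\mu}\big).
\ee
Substitution in Eq.~(\ref{eq:eff}) gives
\be
\lim_{\lambda\to0}H_{\rm eff}(s)=\text{const}(s)+V_2+\sum_{r,\mu}\frac{(-1)^rs_r^0}{1+s_r^\mu s_r^0\,\kappa_0/\kappa_\mu}\,h_{r\mu}\mathsf a_{r\mu}\mathsf b_{r\mu}.
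\ee
As $\kappa_0\to0$ this becomes $H^\sigma$, up to a constant, with $\sigma_r=(-1)^rs_r^0$. All terms in Eq.~(\ref{eq:decomp}) acquire the same sign because they share the chain $\mu=0$.

Every $H^\sigma$ is nondegenerate, so the same holds for every $H_{\rm eff}(s)$ when first $\kappa_0$ and then $\lambda$ are chosen small. Finite-dimensional analytic perturbation theory~\cite{Kato} now applies. The eigenvalues of $V$ are $E_s+g^2e+O(g^3)$, where $e$ runs over the spectrum of $H_{\rm eff}(s)$. They are distinct for small $g>0$, and the eigenvectors converge to $|s\rangle$ times those of $H_{\rm eff}(s)$.

\subsection{Proof of Theorem 2}

Choose successively the potentials and fields, $\kappa_0$, $\lambda$, and $g$. The entire eigenbasis of $V$ can be brought arbitrarily close to the products of limiting bus states with the states in Eq.~(\ref{eq:ideal}). By continuity at fixed $L$, we can make all reduced states agree within $1/L$, both in trace norm and in entropy.

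For these limiting states, the reduction to $A$ is the maximally mixed state of its bus qubits times the state described by $p_z$. In the sector $\mathcal N=M$, every $z$ with $M$ particles occurs equally often, once for each pair $(s,\chi)$. The Proposition therefore gives Eqs.~(\ref{eq:attain}) and (\ref{eq:eth}) for $k=1$ in each sector with $M-N/2=o(\sqrt L)$.

For general $k$, stack $k$ copies of the chain, each built with accuracy $\epsilon/k$. Denote their operators by $\mathcal N_\alpha$ and $V^{(\alpha)}$, and subtract constants to make the local terms traceless. Set
\be
H=\mathcal N_1-\frac N2+\sum_{\alpha=1}^k\delta_\alpha V^{(\alpha)},\qquad
Q_\alpha=\mathcal N_\alpha-\frac N2\quad(\alpha\ge2).
\ee
Choose $1\gg\delta_1\gg\dots\gg\delta_k>0$ so that the perturbation is nondegenerate and the norms of its local terms sum to less than $1/4$. It commutes with the integer-valued operator $\mathcal N_1$, so $H$ is nondegenerate as well. The perturbation does not affect the limits in Eq.~(\ref{eq:hom}), which holds with $\mathsf C$ proportional to the identity.

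The eigenvectors of $H$ are products over the copies. Their deficits add, and their trace-norm errors are subadditive. Equations~(\ref{eq:attain}) and (\ref{eq:eth}) thus hold in every joint sector with all $\mathcal N_\alpha-N/2=o(\sqrt L)$, and hence uniformly over the sectors that meet a given window.

A window is a union of such sectors, except that at most two values of $\mathcal N_1$ may be included only in part. The sectors have asymptotically equal dimensions, and the averaged quantities are nonnegative with bounded sector means. The incomplete sectors therefore contribute $O(1/w_1)$, which tends to zero. This proves Theorem 2.

\end{document}
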